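\documentclass[12pt]{amsart}
\usepackage{amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\numberwithin{equation}{section}

\DeclareMathOperator{\re}{Re}

\begin{document}

\baselineskip=17pt

\title{On the mean square of sums of Ramanujan sums}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  Let $c_q(n)$ be the Ramanujan sum. We give a short real-variable proof of the theorem of Chan and Kumchev on the mean square
  \[
    \sum_{n \le y} \Big( \sum_{q \le x} c_q(n) \Big)^2 \qquad (y \ge x),
  \]
  with a somewhat smaller remainder.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this note is the second moment
\[
  C_2(x,y) = \sum_{n \le y} \Big( \sum_{q \le x} c_q(n) \Big)^2,
\]
where $y \ge x \ge 2$ and the Ramanujan sum $c_q(n)$ is given by
\begin{equation}\label{eq1.1}
  c_q(n) = \sum_{d \mid (q,n)} d\mu(q/d).
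\end{equation}
Chan and Kumchev \cite{ChKu12} discovered that the natural main term for $C_2(x,y)$ needs a correction when $y$ is near $x^2$. The correction involves the function
\begin{equation}\label{eq1.2}
  \kappa(u) = \frac 1{2\pi} \int_{-\infty}^\infty f(it) e^{-itu} \, dt, \qquad
  f(s) = \frac{\zeta(1-s)}{\zeta(1+s)(1+s)^2(1-s)}.
\end{equation}
We give a simpler proof of their main result, \cite[Theorem 1.2]{ChKu12}, which we divide into two statements. The first contains the asymptotic formulas.

\begin{theorem}\label{th1}
  Let $y \ge x \ge 2$ and $u = \log(yx^{-2})$. Then, with absolute implied constants,
  \begin{equation}\label{eq1.3}
    C_2(x,y) = \frac{yx^2}{2\zeta(2)} + O(x^4 + xy\log x)
  \end{equation}
  and
  \begin{equation}\label{eq1.4}
    C_2(x,y) = \frac{yx^2}{2\zeta(2)} (1 + 2\kappa(u))
    + O\bigg( yx^2 \bigg( \frac{\log x}{x} + \frac{(\log x)^4}{(y/x)^{1/2}} \bigg) \bigg).
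  \end{equation}
\end{theorem}

Formula \eqref{eq1.3} is part (i) of the theorem of Chan and Kumchev. Their part (ii) asserts \eqref{eq1.4} for $x \le y \le x^2(\log x)^B$, with $B$ fixed and with the larger remainder
\[
  O\big( yx^2(\log x)^{10} \big( x^{-1/2} + (y/x)^{-1/2} \big) \big).
\]
It also asserts that $\kappa(u) > -0.4$ and gives a rate of decay for $\kappa(u)$. Since $1/\pi < 0.32$, our second statement covers both of these claims.

\begin{theorem}\label{th2}
  Fix $\epsilon$ with $0 < \epsilon < 3/5$. For every real $u$, the number $\kappa(u)$ is real, and
  \[
    |\kappa(u)| \le 1/\pi, \qquad \kappa(u) \ll \exp( -|u|^{3/5-\epsilon} ).
  \]
\end{theorem}

The proof of part (ii) in \cite{ChKu12} turns $C_2(x,y)$ into a threefold Perron integral. It relies on Ramanujan's identity for $\sum \sigma_a(n)\sigma_b(n)n^{-s}$, on a series of contour shifts, and on the second and fourth moments of $\zeta(s)$; the lower bound for $\kappa(u)$ comes from a computer calculation. Later work has also been analytic. Robles and Roy \cite{RoRo17} adapted the method to generalized Ramanujan sums, Hong and Zheng \cite{HoZh25} treated a smoothed version of $C_2(x,y)$ under the Riemann hypothesis, and Goel and Murty \cite{GoMu24} studied higher moments by means of a Tauberian theorem in several variables.

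We start instead from the elementary proof of \eqref{eq1.3} in \cite[\S3]{ChKu12}, which we redo in \S\ref{s2} without discarding the fractional parts. In \S\ref{s3}, we replace one double sum of these fractional parts by an integral, and this already produces the correction term, in the form of a series. In \S\ref{s4}, we estimate the series and recognize it as the Fourier integral \eqref{eq1.2}. We need no contour integration, no mean values of $\zeta(s)$ and no numerical work. The only deep input is the prime number theorem with the Vinogradov--Korobov remainder. It enters in \S\ref{s4} alone and, like the corresponding zero-free region in \cite{ChKu12}, is the source of the exponent $3/5$.

The closest precedent for \S\ref{s3} is the computation of the pair correlation of Farey fractions by Boca and Zaharescu \cite[\S4]{BoZa05}. They meet a smoothly weighted analogue of $C_2(x,y)$ with $y \asymp x^2$, and after Poisson summation they too extract a greatest common divisor, pass to a double integral and collapse a convolution of M\"obius functions. Their weight leaves only boundedly many double sums. Here the weight is discontinuous and $yx^{-2}$ is unrestricted. We deal with both difficulties by combining a bound for the total variation of the weight with a trivial estimate.

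\section{The second moment: An exact formula}
\label{s2}

We write $[t]$ and $\{t\}$ for the integral and fractional parts of $t$, and $[d_1,d_2]$ for the least common multiple. Variables of summation are positive integers. For $v > 0$, put
\[
  h(v) = v\{1/v\} = 1 - v[1/v],
\]
and observe that
\begin{equation}\label{eq2.1}
  0 \le h(v) \le \min(1,v), \qquad h(v) = 1 \quad \text{when } v > 1.
\end{equation}
We insert \eqref{eq1.1} into $C_2(x,y)$, expand the square and sum over $n$. Since $d_1d_2 = (d_1,d_2)[d_1,d_2]$, the result is
\begin{align*}
  C_2(x,y) &= \sum_{d_1k_1 \le x} \sum_{d_2k_2 \le x} \mu(k_1)\mu(k_2) \, d_1d_2 \left[ \frac y{[d_1,d_2]} \right] \\
  &= y\sum_{d_1k_1 \le x} \sum_{d_2k_2 \le x} \mu(k_1)\mu(k_2) \, (d_1,d_2) \big( 1 - h([d_1,d_2]/y) \big).
\end{align*}
Write $d_i = gb_i$ with $(b_1,b_2) = 1$, so that $[d_1,d_2] = gb_1b_2$. We detect the coprimality by the sum of $\mu(l)$ over $l \mid (b_1,b_2)$, and then write $b_i = la_i$. With the abbreviations
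\[
  A_1 = \frac x{glk_1}, \qquad A_2 = \frac x{glk_2}, \qquad \lambda = \frac{gl^2}y, \qquad m = glk_1k_2,
\]
this gives
\[
  C_2(x,y) = y\sum_{g,l,k_1,k_2} g\mu(l)\mu(k_1)\mu(k_2) \sum_{a_1 \le A_1} \sum_{a_2 \le A_2} \big( 1 - h(\lambda a_1a_2) \big).
\]
Here $g,l,k_1,k_2$ run over all positive integers, and only finitely many terms are nonzero.

For $t \ge 1$, we have $\sum_{ak \le t} \mu(k) = 1$. Hence the term $1$ in the last bracket contributes
\[
  y\sum_{gl \le x} g\mu(l) = y\sum_{l \le x} \mu(l) \bigg( \frac{x^2}{2l^2} + O\Big( \frac xl \Big) \bigg)
  = \frac{yx^2}{2\zeta(2)} + O(xy\log x).
\]
Therefore,
\begin{equation}\label{eq2.2}
  C_2(x,y) = \frac{yx^2}{2\zeta(2)} - yR + O(xy\log x),
\end{equation}
where
\[
  R = \sum_{g,l,k_1,k_2} \mu(l)\mu(k_1)\mu(k_2) \, gS, \qquad
  S = \sum_{a_1 \le A_1} \sum_{a_2 \le A_2} h(\lambda a_1a_2).
\]
The inequality $h(v) \le v$ shows that
\begin{equation}\label{eq2.3}
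  0 \le gS \le g\lambda (A_1A_2)^2 = \frac{x^4}{ym^2}.
\end{equation}
Thus $y|R| \le \zeta(2)^4x^4$, which proves \eqref{eq1.3}.

\section{The second moment: From sums to integrals}
\label{s3}

In this section, we evaluate $R$ by replacing each sum $S$ with the integral
\[
  I = \int_0^{A_1} \!\! \int_0^{A_2} h(\lambda t_1t_2) \, dt_2dt_1 = A_1A_2 \, W(\lambda A_1A_2),
\]
where
\[
  W(v) = \int_0^1 \!\! \int_0^1 h(vt_1t_2) \, dt_2dt_1.
\]
Let $R^*$ be the series obtained from $R$ in this way. It converges absolutely, because \eqref{eq2.3} holds equally with $I$ in place of $S$. We have
\[
  gI = \frac{x^2}{l^2r} \, W\Big( \frac{e^{-u}}r \Big), \qquad \text{where } r = gk_1k_2.
\]
Since $\sum_l \mu(l)l^{-2} = 1/\zeta(2)$ and $\sum_{gk_1k_2 = r} \mu(k_1)\mu(k_2) = \mu(r)$, it follows that
\begin{equation}\label{eq3.1}
  R^* = \frac{x^2}{\zeta(2)} K(u), \qquad
  K(u) = \sum_{r=1}^\infty \frac{\mu(r)}r \, W\Big( \frac{e^{-u}}r \Big).
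\end{equation}
To bound $R - R^*$, we need one lemma.

\begin{lemma}\label{l1}
  If $y \ge 2$, $\lambda \ge 1/y$ and $A_1, A_2 \ge 1$, then
  \[
    S - I \ll (A_1 + A_2)\log y.
  \]
\end{lemma}

\begin{proof}
  Let $j$ be a positive integer. On the interval $(1/(j+1), 1/j]$, the function $h(v) = 1 - jv$ decreases from $1/(j+1)$ to $0$, and at $1/j$ it has a jump of size $1/j$. As $h$ is constant for $v > 1$, its total variation on $[1/y, \infty)$ is at most $\sum_{j \le y} 2/j \ll \log y$. Hence, for $b \ge 1/y$ and $A \ge 1$,
  \[
    \bigg| \sum_{a \le A} h(ba) - \int_1^A h(bt) \, dt \bigg|
    \le 1 + \sum_{a \le A-1} \int_a^{a+1} |h(ba) - h(bt)| \, dt \ll \log y.
  \]
  We apply this first to the sum over $a_2$, with $b = \lambda a_1$, and then, under the integral sign, to the sum over $a_1$, with $b = \lambda t_2$. It follows that $S$ differs by $O((A_1+A_2)\log y)$ from the integral of $h(\lambda t_1t_2)$ over $[1,A_1] \times [1,A_2]$. The rest of $[0,A_1] \times [0,A_2]$ has area less than $A_1 + A_2$, and $0 \le h \le 1$.
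\end{proof}

Put $N = (x^3/y)^{1/2}$, so that $0 < N \le x$. If $m \le N$, then $A_i \ge x/m \ge 1$; moreover $N \ge 1$, that is, $y \le x^3$. Since $gA_i \le x$, Lemma~\ref{l1} gives
\[
  g|S - I| \ll x\log x \qquad (m \le N).
\]
For $m > N$, we use instead the bound $g|S - I| \le xN^2m^{-2}$, which comes from \eqref{eq2.3} and its analogue for $I$. Each $m$ arises from $\tau_4(m)$ quadruples $(g,l,k_1,k_2)$, and
\[
  \sum_{m \le t} \tau_4(m) \le t \Big( \sum_{j \le t} \frac 1j \Big)^3 \ll t(\log(t+2))^3 \qquad (t > 0).
\]
Using partial summation for the terms with $m > N$, we conclude that
\begin{equation}\label{eq3.2}
  R - R^* \ll x\log x \sum_{m \le N} \tau_4(m) + xN^2 \sum_{m > N} \frac{\tau_4(m)}{m^2} \ll xN(\log x)^4.
\end{equation}
Now $xN = x^2(y/x)^{-1/2}$, so \eqref{eq2.2}, \eqref{eq3.1} and \eqref{eq3.2} yield \eqref{eq1.4} with $-K(u)$ in place of $\kappa(u)$. The next section shows that these two functions coincide.

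\section{Identification and estimation of $\kappa(u)$}
\label{s4}

We begin with the decay of $K(u)$. By \eqref{eq2.1}, we have $0 \le W(v) \le v$, whence
\begin{equation}\label{eq4.1}
  |K(u)| \le \zeta(2)e^{-u}.
\end{equation}
For negative $u$, we need cancellation in the M\"obius function. We quote the prime number theorem in the form
\[
  \sum_{r \le t} \mu(r) \ll t\exp\big( -c(\log t)^{3/5}(\log\log t)^{-1/5} \big) \qquad (t \ge 3),
\]
where $c > 0$ is an absolute constant (see \cite{Walf63} or \cite[Theorem 12.7]{Ivic85}). Together with partial summation and the classical identity $\sum_{r \ge 1} \mu(r)/r = 0$, it gives
\begin{equation}\label{eq4.2}
  \rho(t) := \sum_{r \le t} \frac{\mu(r)}r \ll \exp\big( -(\log t)^{3/5 - \epsilon/2} \big) \qquad (t \ge 1).
\end{equation}

Let $V(v) = \int_0^1 h(vt) \, dt$. Then $vV(v) = \int_0^v h(w) \, dw$ and $vW(v) = \int_0^v V(w) \, dw$, so $V$ is continuous and
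\[
  vW'(v) = V(v) - W(v) \qquad (v > 0).
\]
By \eqref{eq2.1}, $h(v)$ lies in $[0,v]$ and in $[1 - v^{-1/2}, 1]$. On integrating, we see that both $V(v)$ and $W(v)$ lie in $[0,v]$ and in $[1 - 4v^{-1/2}, 1]$. Consequently,
\begin{equation}\label{eq4.3}
  |W'(v)| \le \min( 1, 4v^{-3/2} ).
\end{equation}
Now let $u \le 0$ and $z = e^{|u|}$. We substitute $W(z/r) = \int_0^{z/r} W'(v) \, dv$ into \eqref{eq3.1} and exchange the sum and the integral, as \eqref{eq4.3} allows. Splitting the resulting integral at $v = z^{1/2}$, we deduce from \eqref{eq4.2} and \eqref{eq4.3} that
\begin{align}\label{eq4.4}
  K(u) &= \int_0^z \rho(z/v)W'(v) \, dv \\
  &\ll \sup_{t \ge z^{1/2}} |\rho(t)| + z^{-1/4} \ll \exp( -|u|^{3/5-\epsilon} ) \qquad (u \le 0). \notag
\end{align}

Next, we compute the Fourier transform of $K$. Recall from \cite[eqn.~(2.1.5)]{Titc86} that
\[
  \zeta(w) = -w\int_0^\infty \{t\}t^{-w-1} \, dt \qquad (0 < \re(w) < 1).
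\]
Thus, when $0 < \re(s) < 1$,
\[
  \int_0^\infty h(v)v^{-s-1} \, dv = \int_0^\infty \{t\}t^{s-2} \, dt = -\frac{\zeta(1-s)}{1-s}.
\]
For the same $s$, the definitions of $K$ and $W$ and the substitution $v = e^{-u}t_1t_2/r$ give
\begin{align*}
  \int_{-\infty}^\infty K(u)e^{su} \, du
  &= \sum_{r=1}^\infty \frac{\mu(r)}{r^{1+s}} \int_0^1 \!\! \int_0^1 (t_1t_2)^s \, dt_2dt_1 \int_0^\infty h(v)v^{-s-1} \, dv \\
  &= -f(s),
\end{align*}
all sums and integrals being absolutely convergent. By \eqref{eq4.1} and \eqref{eq4.4}, the function $|K(u)|(1 + e^{u/2})$ is integrable over the real line. Also, $f$ is continuous at each point of the imaginary axis, since $\zeta(1+it) \ne 0$ and the two poles at $s = 0$ cancel. We may therefore let $\re(s)$ decrease to $0$, and dominated convergence yields
\begin{equation}\label{eq4.5}
  \int_{-\infty}^\infty K(u)e^{itu} \, du = -f(it).
\end{equation}

Finally, $\zeta(1-it)$ and $\zeta(1+it)$ are complex conjugates, so $|f(it)| = (1+t^2)^{-3/2}$. Hence $f(it)$ is integrable, and
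\[
  |\kappa(u)| \le \frac 1{2\pi} \int_{-\infty}^\infty \frac{dt}{(1+t^2)^{3/2}} = \frac 1\pi.
\]
The function $K$ is integrable, and it is continuous because its series converges locally uniformly. Fourier inversion thus applies to \eqref{eq4.5} and shows that
\[
  \kappa(u) = -K(u) \qquad \text{for all real } u.
\]
This finishes the proof of Theorem \ref{th1}. Since $K$ is real and satisfies \eqref{eq4.1} and \eqref{eq4.4}, Theorem \ref{th2} follows as well.

\end{document}
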